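\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\undim}{\underline{\dim}\,}
\newcommand{\brk}[1]{\langle #1\rangle}

\title{Periodic trees and cluster tilting objects by a horizontal sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20; 13F60}
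\keywords{periodic trees, cluster tilting objects, string modules, Euler form, $c$-vectors}

\begin{document}

\begin{abstract}
Igusa, Todorov and Weyman matched periodic trees with the cluster tilting
objects of type $\widetilde A_{n-1}$ by means of semi-invariants. We give a
direct proof of their theorem. A horizontal line sweeping the plane produces
the tree and, for each edge, an explicit summand. The Euler form of this
summand records how the edge cuts the tree in two. Rigidity and the duality
between summands and edge vectors both follow from this one identity.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of
Igusa, Todorov and Weyman \cite{ITW}. Throughout, $n\ge2$ and
$\eps:\ZZ\to\{+,-\}$ has period $n$ and takes both values. These signs orient a
cycle of length $n$, giving an acyclic quiver $\widetilde A_{n-1}^\eps$ with
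Euler matrix $E$.

\begin{introthm}[Theorem \ref{thm:main}]
The $n$-periodic trees $\cT$ with sign function $\eps$ are in bijection with the
cluster tilting objects $M$ of $\widetilde A_{n-1}^\eps$. The bijection is
characterized by the equality of cones $F\cR(\cT)=E^t\cR(M)$. It satisfies
$V^tE\,\Gamma_\cT=I_n$, where the columns of $V$ are the dimension vectors of the
summands of $M$ and those of $\Gamma_\cT$ are the edge vectors of $\cT$.
\end{introthm}

The proof in \cite{ITW} constructs trees by an induction on leaves and internal
extrema. It then compares the walls of the two families of cones, using generic
decompositions, exceptional sequences and the stability theorem for virtual
semi-invariants \cite{IOTW1}. One can also approach the theorem through
triangulations of an annulus \cite{BZ,IM}, through the classification of
stability chambers \cite{BST,As}, or through the characterization of
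$c$-matrices \cite{ST}. Each of these routes starts from a substantial theorem
that already describes all clusters. None of them is needed here. From
representation theory the proof takes only the Krull--Schmidt theorem, the
standard linear map computing $\Hom$ and $\Ext^1$ for a quiver, and the
description of rigidity in the cluster category in terms of modules.

The argument runs as follows. Deleting an edge $\ell$ cuts a tree in two; let
$\chi_\ell:\ZZ\to\{0,1\}$ indicate the upper part. We write down an object
$M_\ell$ whose dimension vector $v_\ell$ on the universal cover of the quiver
satisfies
\[
\brk{v_\ell,\tilde\beta_{ij}}=\chi_\ell(j)-\chi_\ell(i),
\]
where $\tilde\beta_{ij}$ is the root with endpoints $i,j$. If $i,j$ are the ends
of an edge, the right side is $1$ for $\ell$ and $0$ for every other edge, which
gives $V^tE\,\Gamma_\cT=I_n$. If $i,j$ are the ends of one of our modules, the
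tree has a rising path from $i$ to $j$. The right side is then nonnegative,
which gives rigidity.

Several ingredients are borrowed, although we prove all of them. For finite
trees, the vertical walls are in Igusa--Ostroff \cite{IO}, and the sweep and the
cuts are in Lange--Pilaud \cite{LP} and Chatel--Pilaud \cite{CP}, following
Reading \cite{Re}. Related periodic binary trees occur in \cite{BD}. Reading a
rigid representation of type $A$ from horizontal rows goes back to Abeasis
\cite{Ab}. Lemma \ref{lem:sep} and Theorem \ref{thm:sweep} are statements of
\cite{ITW}; the proof of the former and the uniqueness part of the latter adapt
arguments given there. Summing the increments of $\chi_\ell$ over translates
gives those of the functions $\psi_\infty$ of \cite{ITW}. Lemma \ref{lem:cones}
is well known (see \cite{DK,AIR}), and our proof of it specializes the numerical
description of torsion classes in \cite{BST}. The contribution of this note is
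the formula for $M_\ell$ and the short path from it to the theorem.

Section \ref{sec1} is purely combinatorial: it constructs the trees and
describes their cuts. Section \ref{sec2} defines the objects $M_\ell$ and proves
the theorem in subsection \ref{ss:main}. It ends with the position of the
summands, the $c$-vectors and an example.

\section{Periodic trees}\label{sec1}

We recall the definitions and show that every periodic tree comes from a sweep.

\subsection{Trees and edge vectors}

Consider oriented graphs without oriented cycles on the vertex set
$\{p_i:i\in\ZZ\}$. Edges point upward, from child to parent, and $p<q$ means that
a nontrivial directed path leads from $p$ to $q$. The two \emph{sides} of $p_k$
are $\{p_i:i<k\}$ and $\{p_i:i>k\}$.

\begin{defn}
Such a graph is \emph{admissible} if the following hold for all $k$.
\begin{enumerate}
\item[T1.] Two edges which both enter $p_k$, or both leave $p_k$, have their
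other ends on opposite sides of $p_k$.
\item[T2.] If $\eps_k=+$, at most one edge leaves $p_k$.
\item[T3.] If $\eps_k=-$, at most one edge enters $p_k$.
\item[T4.] If $p_i\to p_j$ is an edge and $k$ is strictly between $i$ and $j$,
then $p_k<p_i$ implies $\eps_k=+$, and $p_k>p_j$ implies $\eps_k=-$.
\end{enumerate}
An \emph{$n$-periodic tree} is an admissible tree which is invariant under the
translation $p_i\mapsto p_{i+n}$.
\end{defn}

An oriented tree is the Hasse diagram of its order $<$, so this is the
definition of \cite{ITW}. Isomorphisms preserve the indices of the vertices, so
we identify trees having the same oriented edges.

A function $\psi:\ZZ\to\RR$ is \emph{periodic} if $m=\psi(i+n)-\psi(i)$ does not
depend on $i$. Let $\cR(\cT)$ be the set of periodic functions which increase
strictly along every edge of $\cT$. Put
$F\psi=(\psi(k)-\psi(k-1))_{1\le k\le n}$. Then $F$ identifies periodic functions
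modulo constants with $\RR^n$. For $i\le j$ let
$\beta_{ij}=e_{i+1}+\dots+e_j\in\ZZ^n$, with indices read modulo $n$, and let
$\beta_{ji}=-\beta_{ij}$. Thus $\psi(j)-\psi(i)=\beta_{ij}^t\,F\psi$. The
\emph{edge vector} of $p_i\to p_j$ is $\beta_{ij}$. The \emph{edge matrix}
$\Gamma_\cT$ has one edge vector as a column for each translation orbit of edges.

\begin{prop}\label{prop:cone}
A periodic tree $\cT$ has $n$ orbits of edges, $\Gamma_\cT$ is invertible, and
$F\cR(\cT)$ is the nonempty open cone of all $y$ such that $\Gamma_\cT^ty$ has
positive entries.
\end{prop}

\begin{proof}
On a tree, a function modulo constants is the same as an arbitrary choice of
increments along the edges. The function is periodic exactly when the increments
are translation invariant. So $y\mapsto\Gamma_\cT^ty$, which sends $F\psi$ to the
increments of $\psi$, is an isomorphism from $\RR^n$ to the space of functions on
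the set of edge orbits.
\end{proof}

Injective periodic functions are dense among periodic functions, since they form
the complement of countably many hyperplanes. In particular $\cR(\cT)$ contains
one.

\subsection{Separation}

Paths have no repeated vertices and may run against the orientation. An interior
vertex of a path is a \emph{peak} if both adjacent edges of the path enter it,
and a \emph{valley} if both leave it. By T2 and T3, peaks have sign $+$ and
valleys have sign $-$.

\begin{lem}\label{lem:sep}
The following hold in an admissible graph.
\begin{enumerate}
\item Suppose a path starts at $p_k$, going down if $\eps_k=+$ and up if
$\eps_k=-$. Then all its other vertices lie on one side of $p_k$.
\item If $p_t$ is a peak or valley of a path, the vertices before $p_t$ lie on
one side of $p_t$ and those after it lie on the other.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the length. Statement (2) follows from T1 and from (1) for
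the two shorter paths starting at $p_t$. For (1), let $p_t$ be the first peak or
valley, or the last vertex if there is none. The path is monotone up to $p_t$, so
by T4 it does not change sides of $p_k$ during that stretch. By (2), $t$ lies
between $k$ and the index of any later vertex.
\end{proof}

\subsection{The sweep}

Let $\psi$ be injective and periodic. Then $m\ne0$, so a bounded interval
contains only finitely many values of $\psi$. Draw $p_k$ at $(k,\psi(k))$, with a
vertical wall running down from it if $\eps_k=+$ and up from it if $\eps_k=-$. A
\emph{height} is a real number $h\notin\psi(\ZZ)$. The horizontal line at height
$h$ meets the walls indexed by
\[
W_h=\{k:\eps_k(\psi(k)-h)>0\}.
\]
This set is unbounded in both directions, because $m\neq0$ and both signs occur.
A \emph{gap} at height $h$ is an interval of integers $[a,b]$ such that $a<b$ are
consecutive elements of $W_h$.

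Call $k\in[a,b]$ a \emph{low} point of $[a,b]$ if it is an interior point with
$\eps_k=+$ or an endpoint with $\eps_k=-$. Otherwise call it \emph{high}. By the
definition of $W_h$,
\begin{equation}\label{eq:gap}
[a,b]\text{ is a gap at height }h\iff
\psi(\text{low points})<h<\psi(\text{high points}).
\end{equation}
A gap $g$ is \emph{inner} if it has both low and high points. Let $i$ be the low
point where $\psi$ is largest, and $j$ the high point where $\psi$ is smallest.
As $h$ rises, $g$ appears at $\psi(i)$ and disappears at $\psi(j)$. Define
$\cT_\psi$ to be the graph with one edge $\ell_g:p_i\to p_j$ for each inner gap
$g$. It is translation invariant, and $\psi$ increases along its edges.

\begin{lem}\label{lem:column}
For each $k$, the edges $\ell_g$ with $g\supseteq[k-1,k]$ form a directed path
$\lambda_k$ which passes through $p_{k-1}$ and $p_k$.
\end{lem}

\begin{proof}
At each height exactly one gap contains $[k-1,k]$. As $h$ rises, this gap can
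change only at a value $\psi(t)$, where the old gap disappears and the new one
appears. So successive inner gaps give edges which join head to tail. A change
does occur for $t=k-1$ and for $t=k$, since such a $t$ is an endpoint of the gap
exactly when $t\in W_h$.
\end{proof}

\begin{thm}\label{thm:sweep}
For injective periodic $\psi$, the graph $\cT_\psi$ is the unique periodic tree
$\cT$ with $\psi\in\cR(\cT)$.
\end{thm}

\begin{proof}
(Existence) When $h$ rises through $\psi(k)$, the set $W_h$ changes only at $k$.
If $\eps_k=+$, two gaps $[a,k]$, $[k,b]$ merge into $[a,b]$. If $\eps_k=-$, a gap
$[a,b]$ splits into $[a,k]$, $[k,b]$. As both ends of $\ell_g$ lie in $g$, this
gives T1--T3. An index strictly between the ends of $\ell_g$ is interior to $g$,
so \eqref{eq:gap} gives T4.

The graph is connected by Lemma \ref{lem:column}. If it had a cycle, the highest
vertex $p_k$ of the cycle would have sign $+$, and its two neighbors in the cycle
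would be on opposite sides of it. Going from $p_k$ down to one neighbor and
around to the other would contradict Lemma \ref{lem:sep}(1).

(Uniqueness) Let $\psi\in\cR(\cT)\cap\cR(\cT')$ and let $\ell:p_i\to p_j$ be an
edge of $\cT$. For $k$ strictly between $i$ and $j$, take the path in $\cT$ which
starts at $p_k$ and has $\ell$ as its last edge. By Lemma \ref{lem:sep}(2) it has
no peak or valley, so $p_k<p_i$ or $p_k>p_j$. Hence T4 gives
\[
\psi(k)<\psi(i)\ \text{ if }\eps_k=+,\qquad \psi(k)>\psi(i)\ \text{ if }\eps_k=-.
\]
Now follow the path in $\cT'$ from $p_i$ to $p_j$. Its first peak or valley would
have index strictly between $i$ and $j$, by Lemma \ref{lem:sep}(2), and would
violate these inequalities. So the path is monotone, and $p_i<p_j$ in $\cT'$
because $\psi(i)<\psi(j)$. By symmetry $\cT$ and $\cT'$ define the same order,
so they are equal.
\end{proof}

\subsection{Cuts}

For an edge $\ell$ of a periodic tree, put $\chi_\ell(k)=1$ if $p_k$ stays
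connected to the upper end of $\ell$ when this single edge is deleted, and
$\chi_\ell(k)=0$ otherwise. Then $\chi_\ell$ increases by $1$ along $\ell$ and is
unchanged along all other edges. In particular,
\begin{equation}\label{eq:monotone}
p_i<p_j\quad\Longrightarrow\quad\chi_\ell(i)\le\chi_\ell(j).
\end{equation}

\begin{prop}\label{prop:cut}
Let $\ell$ be the edge of $\cT_\psi$ given by an inner gap $g=[a,b]$.
\begin{enumerate}
\item If $c$ is a low point and $d$ a high point of $g$, then $p_c<p_d$,
$\chi_\ell(c)=0$ and $\chi_\ell(d)=1$.
\item $\chi_\ell$ is constant on $(-\infty,a]$ and on $[b,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\in g$, one of the directed paths $\lambda_k,\lambda_{k+1}$ contains both
$p_k$ and $\ell$. By \eqref{eq:gap}, $p_k$ comes before $\ell$ on this path if $k$
is low and after $\ell$ if $k$ is high. This proves (1). If
$[k-1,k]\not\subseteq g$, then $\lambda_k$ joins $p_{k-1}$ and $p_k$ without using
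$\ell$. This proves (2).
\end{proof}

\section{Strings and cluster tilting objects}\label{sec2}

We now attach an object to every edge and prove the main theorem. Modules are
finite dimensional over an arbitrary field $\kk$.

\subsection{Representations}

Let $\widetilde Q$ have vertex set $\ZZ$, with an arrow $k\leftarrow k+1$ if
$\eps_k=+$ and an arrow $k\to k+1$ if $\eps_k=-$. Its quotient under translation
by $n$ is $Q=\widetilde A_{n-1}^\eps$. On both quivers we use the Euler form
\[
\brk{x,y}=\sum_kx_ky_k-\sum_{k\to l}x_ky_l
\]
on finitely supported vectors. On $Q$ it equals $x^tEy$. For representations
$X,Y$ of $Q$, the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and
cokernel of
\[
\partial:\bigoplus_k\Hom_\kk(X_k,Y_k)\to
\bigoplus_{\alpha:k\to l}\Hom_\kk(X_k,Y_l),\qquad
(f_k)\mapsto(Y_\alpha f_k-f_lX_\alpha);
\]
see \cite{Ri}. Hence $\brk{\undim X,\undim Y}=\dim\Hom(X,Y)-\dim\Ext^1(X,Y)$, and
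$\Ext^1(X,-)$ preserves surjections.

For $i\le j$ let $\tilde\beta_{ij}=-\tilde\beta_{ji}$ be the indicator vector of
the set $\{i+1,\dots,j\}$ of vertices of $\widetilde Q$. Let $\bar x\in\ZZ^n$ be
obtained from a vector $x$ on $\widetilde Q$ by summing over residue classes.
Checking on unit vectors shows that
\begin{equation}\label{eq:cover}
\brk{\bar x,\beta_{ij}}=\sum_{s\in\ZZ}\brk{x,\tilde\beta_{i+sn,j+sn}}.
\end{equation}
Let $\pi_c$ be the indicator vector of the finite set of vertices reachable from
$c$ in $\widetilde Q$. Then $\brk{\pi_c,e_k}=\delta_{ck}$, and $\bar\pi_c$ is the
dimension vector of the indecomposable projective $\kk Q$-module $P_c$.

For $c<d$, the \emph{string module} $M_{cd}$ has a basis $u_{c+1},\dots,u_d$, with
$u_k$ at the vertex $k$ modulo $n$. An arrow of $Q$ sends $u_k$ to $u_l$ if it has
a lift $k\to l$ with $c<k,l\le d$, and sends the remaining basis vectors to $0$.
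Its dimension vector is $\beta_{cd}$.

\begin{lem}\label{lem:ext}
Let $c<d$ and $i<j$. If $\brk{\tilde\beta_{cd},\tilde\beta_{i+sn,j+sn}}\ge0$ for
every $s$, then $\Ext^1(M_{cd},M_{ij})=0$.
\end{lem}

\begin{proof}
In the given bases, $\partial$ is the direct sum over $s$ of the maps
\[
\kk^{I\cap J}\to\kk^A,\qquad f\mapsto(f_k-f_l)_{(k\to l)\in A}.
\]
Here $I$ and $J$ are the supports of $\tilde\beta_{cd}$ and
$\tilde\beta_{i+sn,j+sn}$, the set $A$ consists of the arrows of $\widetilde Q$
from $I$ to $J$, and $f$ is extended by zero outside $I\cap J$. The hypothesis
says $|A|\le|I\cap J|$. So either $A$ is empty, or it consists of the arrows
inside the interval $I\cap J$ and at most one more arrow, attached to one end of
that interval. Starting from that end, we can solve for the $f_k$ one at a time
to obtain any prescribed differences. Thus $\partial$ is onto.
\end{proof}

\subsection{Rigid objects}

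By \cite{BMRRT}, every object of the cluster category of $\kk Q$ has the form
$X=M\oplus P[1]$ with $M$ a module and $P$ projective, and $X$ is \emph{rigid} if
and only if $\Ext^1(M,M)=0=\Hom(P,M)$. It is \emph{basic} if its indecomposable
summands are pairwise nonisomorphic. A \emph{cluster tilting object} is a basic
rigid object with $n$ indecomposable summands, taken up to isomorphism. Put
$\undim P[1]=-\undim P$. Let $\cR(X)$ be the set of linear combinations, with all
coefficients positive, of the dimension vectors of the indecomposable summands
of $X$.

\begin{lem}\label{lem:cones}
\begin{enumerate}
\item The indecomposable summands of a basic rigid object have linearly
independent dimension vectors.
\item Two cluster tilting objects whose cones $\cR$ meet are isomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X=M\oplus P[1]$ and $Y=N\oplus P'[1]$ be rigid, and let
$v\in\cR(X)\cap\cR(Y)$. We claim that $N$ is a quotient of a sum of copies of $M$.
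Let $N'$ be the sum of the images of all maps $M\to N$, and let $Z=N/N'$. Since
$N'$ is a quotient of a sum of copies of $M$, we have $\Ext^1(M,N')=0$. So every
map $M\to Z$ lifts to $N$ and is therefore zero. Expanding $v$ in the summands of
$X$ gives $\brk{v,\undim Z}\le0$. On the other hand,
$\Ext^1(N,Z)=0=\Hom(P',Z)$ since $Z$ is a quotient of $N$. Expanding $v$ in the
summands of $Y$ gives $\brk{v,\undim Z}>0$ unless $Z=0$. This proves the claim,
which also holds with $M$ and $N$ exchanged.

(1) Sort the terms of a linear relation by sign. This gives $X,Y$ as above,
possibly zero, with no common summand. By the claim, $M$ is spanned by the images
of the compositions $M\to N\to M$. These lie in the radical of $\End M$, which is
nilpotent. So $M=0$, and likewise $N=0$. The relation thus involves only the
vectors $\undim P_c$, which are independent because
$\brk{\undim P_c,e_k}=\delta_{ck}$.

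(2) The claim gives $\Ext^1(M,N)=0=\Hom(P,N)$, and symmetrically. So $X\oplus Y$
is rigid. By (1) it has at most $n$ nonisomorphic indecomposable summands, whence
$X\cong Y$.
\end{proof}

\subsection{The object of an edge}

\begin{defn}
Let $\ell$ be the edge of $\cT_\psi$ given by an inner gap $[a,b]$. Let $c$ be the
\emph{leftmost low point} and $d$ the \emph{rightmost high point} of the gap. Put
\[
(M_\ell,v_\ell)=\begin{cases}
(M_{cd},\ \tilde\beta_{cd})&\text{if }c<d,\\
(P_c[1],\ -\pi_c)&\text{if }c>d.
\end{cases}
\]
\end{defn}

In both cases $\undim M_\ell=\bar v_\ell$, and translating $\ell$ does not change
$M_\ell$.

\begin{lem}\label{lem:key}
For all $i,j\in\ZZ$ we have
$\brk{v_\ell,\tilde\beta_{ij}}=\chi_\ell(j)-\chi_\ell(i)$.
\end{lem}

\begin{proof}
Write $v=v_\ell$ and $\chi=\chi_\ell$; the values of $\chi$ are given by
Proposition \ref{prop:cut}. It suffices to show that
$\brk{v,e_k}=\chi(k)-\chi(k-1)$. If $c>d$, all high points precede all low points,
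so both sides equal $-\delta_{ck}$.

Let $c<d$ and $I=\{c+1,\dots,d\}$. Then $\brk{v,e_k}$ is $v_k$ minus the number of
arrows from $I$ to $k$.

Suppose $k\in I$. An arrow comes to $k$ from $k+1\in I$ exactly when $k<d$ and
$\eps_k=+$, that is, when $k$ is low. One comes from $k-1\in I$ exactly when
$k-1>c$ and $\eps_{k-1}=-$, that is, when $k-1$ is high. So
$\brk{v,e_k}=1-(1-\chi(k))-\chi(k-1)$, as required.

For $k\le c$, the only possible arrow from $I$ is $c+1\to c$. As $c$ is low, it is
present exactly when $c\neq a$. This matches $\chi$ on $(-\infty,c]$, which is
constant if $c=a$ and otherwise changes only by dropping from $1$ to $0$ at the
last step.

For $k>d$, the only possible arrow from $I$ is $d\to d+1$. As $d$ is high, it is
present exactly when $d\ne b$. This matches $\chi$ on $[d,\infty)$, which is
constant if $d=b$ and otherwise changes only by dropping from $1$ to $0$ at the
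first step.
\end{proof}

\subsection{The correspondence}\label{ss:main}

\begin{thm}\label{thm:main}
The equation
\begin{equation}\label{eq:cones}
F\cR(\cT)=E^t\cR(M)
\end{equation}
defines a bijection between $n$-periodic trees $\cT$ with sign function $\eps$
and cluster tilting objects $M$ of $\widetilde A_{n-1}^\eps$. If
$\ell_1,\dots,\ell_n$ represent the edge orbits of $\cT$, then
$M=M_{\ell_1}\oplus\dots\oplus M_{\ell_n}$, and the matrix $V$ with columns
$\undim M_{\ell_r}$ satisfies
\begin{equation}\label{eq:dual}
V^tE\,\Gamma_\cT=I_n.
\end{equation}
\end{thm}

\begin{proof}
Given $\cT$, choose an injective $\psi\in\cR(\cT)$. Then $\cT=\cT_\psi$ by Theorem
\ref{thm:sweep}, and we put $M=\bigoplus M_{\ell_r}$.

\emph{The two equations.} Let $\ell'$ be an edge $p_i\to p_j$. By \eqref{eq:cover}
and Lemma \ref{lem:key},
\[
\brk{\undim M_\ell,\beta_{ij}}
=\sum_s\bigl(\chi_\ell(j+sn)-\chi_\ell(i+sn)\bigr).
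\]
This is $1$ if $\ell'$ is a translate of $\ell$ and $0$ otherwise, which is
\eqref{eq:dual}. So $\Gamma_\cT^t$ and $E^tV$ are inverse matrices, and
\eqref{eq:cones} follows from Proposition \ref{prop:cone}.

\emph{$M$ is rigid.} Let $\ell,\ell'$ be edges, possibly equal, such that
$M_{\ell'}=M_{ij}$ is a module. As $i$ is low and $j$ is high in the gap of
$\ell'$, Proposition \ref{prop:cut}(1) gives $p_i<p_j$. Hence $p_{i+sn}<p_{j+sn}$
for all $s$. By \eqref{eq:monotone} and Lemma \ref{lem:key},
\[
\brk{v_\ell,\tilde\beta_{i+sn,j+sn}}\ge0\qquad\text{for all }s.
\]
If $M_\ell$ is a module, Lemma \ref{lem:ext} gives $\Ext^1(M_\ell,M_{\ell'})=0$. If
$M_\ell=P_c[1]$, summing over $s$ gives $-\dim\Hom(P_c,M_{\ell'})\ge0$, so this
space is zero.

\emph{$M$ is cluster tilting.} For a summand $M_{cd}$ with dimension vector
$x=\beta_{cd}$, rigidity gives
\[
\dim\End M_{cd}=\brk{x,x}=\tfrac12\sum_{k\in\ZZ/n}(x_{k+1}-x_k)^2\le1.
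\]
So the $n$ objects $M_{\ell_r}$ are indecomposable. They are pairwise
nonisomorphic by \eqref{eq:dual}.

\emph{Bijectivity.} By Lemma \ref{lem:cones}(2), $M$ is the only cluster tilting
object satisfying \eqref{eq:cones}, so it does not depend on $\psi$. Two trees
with the same $M$ have the same set $\cR(\cT)$, so they are equal by Theorem
\ref{thm:sweep}. Finally, let $N$ be any cluster tilting object. By Lemma
\ref{lem:cones}(1), $\cR(N)$ is open, so $F\psi\in E^t\cR(N)$ for some injective
periodic $\psi$. The cone of the object attached to $\cT_\psi$ then meets
$\cR(N)$, and that object is $N$ by Lemma \ref{lem:cones}(2).
\end{proof}

\subsection{Position of the summands and $c$-vectors}

Two further results of \cite{ITW} follow at once when we combine the above with
known facts. Neither was used in the proof.

Since $\cT$ modulo translation is connected and has $n$ vertices and $n$ edges,
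$\cT$ consists of an invariant doubly infinite path with finite branches
attached. We travel along this path toward the end where the indices tend to
$+\infty$.

\begin{cor}\label{cor:types}
If $\ell$ is on a branch, $M_\ell$ is regular. If $\ell$ is on the infinite path,
$M_\ell$ is preprojective when we travel up $\ell$, and it is preinjective or a
shifted projective when we travel down $\ell$.
\end{cor}

\begin{proof}
An indecomposable module $X$ is preprojective, regular or preinjective according
as $\brk{\undim X,\beta_{0n}}$ is positive, zero or negative \cite{DR}. For
$P_c[1]$ this number is $-1$. By \eqref{eq:cover} and Lemma \ref{lem:key},
$\brk{\undim M_\ell,\beta_{0n}}=\chi_\ell(+\infty)-\chi_\ell(-\infty)$. In the
three cases listed this is $0$, $1$ and $-1$.
\end{proof}

\begin{rem}
When the infinite path is not monotone, the arXiv version of \cite{ITW} states
this criterion using the slope of $\ell$. The direction of travel must be used
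instead. For example, let $(\eps_1,\dots,\eps_4)=(-,-,+,+)$ and take the tree
formed by $p_1\to p_3\to p_2\to p_4\leftarrow p_5$ and its translates. The edge
$p_3\to p_2$ has negative slope, but its summand $M_{1,4}$ is preprojective.
\end{rem}

\begin{cor}
Take $\kk Q[1]$ as initial cluster, with exchange matrix $E^t-E$. Then the
$c$-vectors of $M$ are the negatives of the edge vectors of $\cT$.
\end{cor}

\begin{proof}
The $c$-vector theorem of \cite{IOTW2} says that the $c$-vectors $c_s$ of a
cluster tilting object $\bigoplus M_r$ of an acyclic quiver satisfy
$\brk{\undim M_r,c_s}=-\delta_{rs}$. Compare with \eqref{eq:dual}.
\end{proof}

\subsection{Example}

The following tree appears in \cite{ITW}. Let $n=3$,
$(\eps_1,\eps_2,\eps_3)=(-,+,+)$, $(\psi(1),\psi(2),\psi(3))=(5,1,0)$ and $m=3$.
Up to translation there are three inner gaps.
\[
\begin{array}{c|c|c|c|c|c}
\text{gap}&\text{heights}&\text{high points}&\ell&M_\ell&\undim M_\ell\\ \hline
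{[-2,8]}&4<h<5&1,4,7,8&p_5\to p_1&M_{-2,8}&(3,4,3)\\
{[2,5]}&0<h<1&2,4,5&p_3\to p_2&M_{3,5}&(1,1,0)\\
{[1,8]}&5<h<7&4,7,8&p_1\to p_8&M_{1,8}&(2,3,2)
\end{array}
\]
The second edge is a branch, and its summand is regular. The other two summands
are preprojective. Equation \eqref{eq:dual} reads
\[
\begin{bmatrix}3&4&3\\1&1&0\\2&3&2\end{bmatrix}
\begin{bmatrix}1&-1&-1\\0&1&0\\0&-1&1\end{bmatrix}
\begin{bmatrix}-1&0&2\\-2&0&3\\-1&-1&2\end{bmatrix}=I_3.
\]

\end{document}
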